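# Hopf diagrams classify string links, and a finite presentation of bottom tangles in handlebodies

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bruguières and Virelizier constructed a functor from Hopf diagrams to ribbon string links, proved that it has a right inverse, and left open whether it is an isomorphism. We prove that it is. We also present Habiro's category of bottom tangles in handlebodies: it is the free braided category on a Hopf algebra with an invertible element subject to four independent relations.

## 1. Introduction

### Previous results

Bruguières and Virelizier [BV] defined a braided category generated by a coalgebra with an antipode, two pairings $\omega_\pm$ and two forms $\theta_\pm$, subject to their relations (1)–(15). Its morphisms with no output are the *Hopf diagrams*. They form a monoidal category with a functor
$$\overline\psi:\overline{\mathcal Diag}{}^S\to \mathrm{RSL}$$
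to ribbon (framed) string links. The main theorem [BV, Theorem 4.5] gives a monoidal functor $\Psi$ with $\overline\psi\Psi=\mathrm{id}$. Whether $\overline\psi$ is an isomorphism is left open in [BV, §4.5].

The closest other results are these.

- Habiro [H] independently found generators for bottom tangles, which are equivalent to string links. He also introduced the braided category $\mathcal B$ of bottom tangles in handlebodies. It is generated by a Hopf algebra and a few further morphisms [H, HM].
- Habiro and Massuyeau [HM] presented the associated graded of $\mathcal B$ for the Vassiliev filtration, in characteristic zero. They cite a forthcoming paper of Habiro on $\mathcal B$, for which, as I recall, a presentation was announced. I know of no published presentation of $\mathcal B$ itself.
- Mostovoy and Polyak [MP] found complete moves for clasp diagrams of unframed knots and string links. Their clasps lie at distinct heights, whereas the clasps of a Hopf diagram may be braided arbitrarily.
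- Bobtcheva and Piergallini [BP], and later Beliakova, Bobtcheva, De Renzi and Piergallini [BBDP], presented a category of 3-cobordisms containing $\mathcal B$. This does not present $\mathcal B$, since derivations there may pass through morphisms outside $\mathcal B$.

### New results

**Theorem A.** *The functor $\overline\psi$ is an isomorphism of monoidal categories, with inverse $\Psi$. Thus two Hopf diagrams give isotopic ribbon string links if and only if they are equal modulo the relations of* [BV].

The second theorem needs some notation. Categories are strict braided, with unit object $I$ and braiding $\tau$, in which the left strand passes in front. For an algebra $(A,\mu,\eta)$, let $A^n$ be its braided tensor power, so that $\mu_{A^2}=(\mu\otimes\mu)(\mathrm{id}\otimes\tau\otimes\mathrm{id})$. We call the tensor factors *legs*.

- For $f:X\to A^n$ and $g:Y\to A^n$, put $f\cdot g=\mu_{A^n}(f\otimes g)$. Composition is written by juxtaposition and binds more tightly than the dot.
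- An *element* of $A^n$ is a morphism $I\to A^n$. We omit the dot between elements.
- Subscripts on an element, as in $c_{13}$, specify its legs, with units inserted elsewhere. Likewise $\iota_p:A\to A^n$ is the inclusion of leg $p$.
- For a morphism $f$ with inputs, $f_p$ means $f$ applied to consecutive legs starting at leg $p$.

A *reflection Hopf algebra* is a Hopf algebra $A$ with invertible antipode $S$, together with an invertible element $v$ of $A$, such that, with $c=\Delta(v)\,v_1^{-1}v_2^{-1}$:

- **(H1)** $v$ is central;
- **(H2)** $Sv=v$;
- **(H3)** $\Delta_1c=c_{13}c_{23}$;
- **(H4)** $\Delta=(\iota_2\cdot c\cdot\iota_1\cdot c^{-1})\Delta$.

Let $\mathcal H$ be the braided category freely generated by a reflection Hopf algebra.

**Theorem B.** *There is an isomorphism of braided categories $R:\mathcal H\to\mathcal B$. It sends $A$ to the standard Hopf algebra of $\mathcal B$, and $v$ to the trivial arc with framing $+1$.*

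Theorem B classifies all braided functors out of $\mathcal B$. By [HM, §2], it also presents the category of special Lagrangian cobordisms and the opposite of the category of handlebody embeddings.

We first show that certain morphisms, called plats, are in bijection with tangles (§4). For tangles in a cube this is essentially the theorem of [BV]. The new step is to show that every morphism in question is a plat. This follows from an exchange relation (§5). That relation fails in the braided category of [BV], but we prove that it holds inside every Hopf diagram (§6).

## 2. Algebra

### 2.1. Products

In $f\cdot g$, the diagram of $f$ lies in front of that of $g$. A morphism is *supported* in a set of legs if it has units inserted in all other legs. Naturality of the braiding gives the following rules.

**(N1)** Inserting units is an algebra morphism, and $\iota_1\cdot\iota_2\cdots\iota_n=\mathrm{id}$. If the support of $f$ is to the left of that of $g$, then $g\cdot f=(f\cdot g)\tau$. An element supported in an interval commutes with every morphism supported outside it.

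**(N2)** We have $\mu_p(f\cdot g)=\mu_pf\cdot\mu_pg$ if $f$ has a unit in leg $p+1$ or $g$ has a unit in leg $p$. If $S:A\to A$ fixes $\eta$, then $S_p(f\cdot g)=S_pf\cdot S_pg$ whenever $f$ or $g$ has a unit in leg $p$.

If $A$ is also a coalgebra, let $\Delta_{[m]}$ be the tensor product coproduct on $A^m$ formed with the *inverse* braiding. For $f,g:A^m\to A^n$, put $f*g=(f\cdot g)\Delta_{[m]}$. Elements are regarded as morphisms from $A^m$ by composing with $\varepsilon^{\otimes m}$. For $m=0$, the product $*$ is the product of elements and needs no coproduct.

### 2.2. Clasp algebras

A *clasp algebra* is an algebra $A$ with an invertible morphism $S:A\to A$ and invertible elements $v$ of $A$ and $c$ of $A^2$, such that:

- **(A1)** $S\mu=\mu\tau(S\otimes S)$ and $S\eta=\eta$;
- **(A2)** $v$ is central and $Sv=v$;
- **(A3)** $S_1c=S_2c=c^{-1}$, $\ (S\otimes S)\tau c=c$, and $\mu(c^{-1})=v^{-2}$;
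- **(A4)** $c_{12}c_{13}c_{23}=c_{13}c_{23}c_{12}=c_{23}c_{12}c_{13}$;
- **(A5)** $c_{13}$ commutes with $c_{23}c_{24}c_{23}^{-1}$.

Let $\mathcal A$ be the braided category freely generated by a clasp algebra. Write $\mathcal A(m,n)$ for its set of morphisms $A^m\to A^n$.

Reverse the arrows in [BV], and write $\mu,\eta,c^{\pm1},v^{\pm1}$ for their $\Delta,\varepsilon,\omega_\pm,\theta_\pm$. Their relations (1)–(5) give an algebra satisfying (A1). Relations (6), (9), (10) give (A2), and (7), (8), (12), (13) give (A3). Relations (14), (15) are (A4), (A5). So $\mathcal A(0,n)$ surjects onto the set of Hopf diagrams with $n$ inputs.

Put $c^{[k]}=S_1^kc=S_2^kc$ for $k\in\mathbb Z$. Then $\tau c^{[k]}=c^{[k-2]}$. We call these elements *clasps*. A *standard element* is a tensor product of clasps.

### 2.3. Two exchange relations

For any algebra $A$ and invertible element $c$ of $A^2$, define
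$$h=c\cdot\iota_1\cdot c^{-1},\qquad L=h\cdot\iota_2,\qquad \sigma=\iota_2\cdot h,\qquad \tilde\sigma=L\tau^{-1}.$$
Here $h:A\to A^2$ is an algebra morphism, and the others are endomorphisms of $A^2$. Put $\tilde c=h_1c=c_{12}c_{13}c_{12}^{-1}$. Consider the relations
$$\textbf{(E1)}\quad \tilde c\cdot\iota_2=\iota_2\cdot\tilde c,\qquad\qquad \textbf{(E2)}\quad \sigma=\tilde\sigma .$$
Since $\tau_1^{-1}(\mathrm{id}\otimes c)=\tau_2(c\otimes\mathrm{id})$, rule (N1) gives
$$\sigma_1(\mathrm{id}\otimes c)=\iota_2\cdot\tilde c,\qquad \tilde\sigma_1(\mathrm{id}\otimes c)=L_1\tau_2(c\otimes\mathrm{id})=\tilde c\cdot\iota_2. \tag{2.1}$$
In particular, (E2) implies (E1).

Now let $A$ be a clasp algebra. By (A4), $\tilde c=c_{23}^{-1}c_{13}c_{23}$. For an element $d$ of $A^2$, put
$$\lambda(d)=d\cdot\iota_1\cdot\iota_2,\qquad \kappa(d)=\iota_1\cdot d\cdot\iota_2,\qquad \rho(d)=\iota_1\cdot\iota_2\cdot d .$$
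Write $\lambda=\lambda(c)$, $\rho=\rho(c)$ and $\kappa=\kappa(c^{-1})$. The first two are invertible. By (A1), $S_1\lambda(d)=\kappa(S_1d)S_1$, so $\kappa$ is invertible with inverse $\kappa(c^{[2]})$. Also $\tau\kappa(d)=\iota_2\cdot\tau d\cdot\iota_1$. Hence
$$L=\lambda\kappa,\qquad \sigma=\rho^{-1}\tau\kappa^{-1}. \tag{2.2}$$
Thus $L,\sigma,\tilde\sigma$ are invertible. With $\nu=\tau\kappa\tau^{-1}$, relation (E2) is equivalent to
$$\tau^2=\nu\rho\lambda\kappa . \tag{2.3}$$

**Lemma 2.1.** *A reflection Hopf algebra is a clasp algebra satisfying* (E2). *Moreover $c\cdot\Delta=\Delta\cdot c$, $\ \Delta_2c=c_{12}c_{13}$, $\ \varepsilon_1c=\varepsilon_2c=1$ and $\varepsilon v=1$.*

*Proof.* Centrality of $v$ gives $c\cdot\Delta=\Delta\cdot c$. So $c_{12}$ commutes with $\Delta_1c$, and $c_{23}$ commutes with $\Delta_2c$. Coassociativity applied to $v$ gives $\Delta_1(c)c_{12}=\Delta_2(c)c_{23}$. With (H3), this yields $\Delta_2c=c_{12}c_{13}$ and (A4).

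Applying the counit and antipode axioms to the formulas for $\Delta_1c$ and $\Delta_2c$ gives $\varepsilon_1c=\varepsilon_2c=1$ and $S_1c=S_2c=c^{-1}$. It follows that $\varepsilon v=1$. The rest of (A3) follows from $(S\otimes S)\tau\Delta v=\Delta Sv=\Delta v$ and $\mu S_1\Delta v=1$. Axiom (A1) holds in every Hopf algebra.

For (E2) we adapt an argument of Schauenburg [S]. By (H4), $\Delta=(\iota_2\cdot h)\Delta$. Substituting this in $\Delta\mu=\Delta\cdot\Delta$ gives
$$(\iota_2\cdot\sigma\tau\cdot h)(\Delta\otimes\Delta)=(\iota_2\cdot L\cdot h)(\Delta\otimes\Delta).$$
The map $F\mapsto(\iota_2\cdot F\cdot h)(\Delta\otimes\Delta)$ has left inverse $F\mapsto(\iota_2S\cdot F\cdot hS)(\Delta\otimes\Delta)$. So $\sigma\tau=L$, which is (E2). Finally, applying (E1) to the second leg of $c$ gives (A5). ∎

### 2.4. Normal form

Let $\mu^{(r)}:A^r\to A$ and $\Delta^{(l)}:A\to A^l$ be the iterated product and coproduct, with $\mu^{(0)}=\eta$ and $\Delta^{(0)}=\varepsilon$.

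**Lemma 2.2.** *Every morphism in $\mathcal A(0,n)$ or $\mathcal H(m,n)$ has the form*
$$v_1^{b_1}\cdots v_n^{b_n}\cdot(\mu^{(r_1)}\otimes\dots\otimes\mu^{(r_n)})\,\beta\,(Y\otimes D), \tag{2.4}$$
*where $\beta$ is a braid, $D$ is a standard element, and*
$$Y=(S^{e_1}\otimes\dots\otimes S^{e_l})(\Delta^{(l_1)}\otimes\dots\otimes\Delta^{(l_m)}).$$
*The factor $Y$ is absent when $m=0$.*

*Proof.* Identities have this form, so it suffices to show that the form is preserved by applying a generator to the outputs. For $\mu,\eta,\tau^{\pm1},S^{\pm1},v^{\pm1},c^{\pm1}$ this follows from naturality, (A1) and (A2).

In $\mathcal H$, move $\Delta$ or $\varepsilon$ past the powers of $v$, using $\Delta v=c\,v_1v_2$ and $\varepsilon v=1$. Then move it past the products, the braid and the antipodes. A copy that reaches an input is absorbed in $Y$. A counit removes a clasp. Finally, $\Delta_1c$, $\Delta_2c$ and $(\Delta\otimes\Delta)c$ are products of elements $c_{ij}$, so they are built from generators already treated. ∎

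## 3. Tangles

We compose tangles upwards, so bottom tangles are drawn upside down. All arcs have canonical orientations, which we suppress.

Let $\mathsf x$ be the one-point object of the category of framed tangles, and let $\mathsf b=\mathsf x\otimes\mathsf x$. A *bottom tangle* $T\in\mathrm{BT}_n$ is a tangle $I\to\mathsf b^n$ of $n$ arcs, the $p$-th of which joins the two points of the $p$-th factor.

The object $\mathsf b$ is an algebra, with $\mu=\mathrm{id}\otimes\mathrm{cap}\otimes\mathrm{id}$ and $\eta=\mathrm{cup}$. It acts on $\mathsf x$ by $\mathsf r=\mathrm{id}\otimes\mathrm{cap}$. So $\mathsf b^n$ acts on $\mathsf x^n$, with the copies of $\mathsf b$ passing in front of the copies of $\mathsf x$.

The action of $T$ is a framed string link $\psi(T)$, obtained by bending down the right end of each arc. Thus $\psi$ is a monoid isomorphism from $\mathrm{BT}_n$ to framed $n$-string links (compare [BV, §2] and [H, §13]). Inserting a unit corresponds to inserting a vertical strand behind the others.

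Let $t_j$ be the positive framing twist on strand $j$, and let
$$a_{ij}=\tau_{j-1}\cdots\tau_{i+1}\tau_i^2\tau_{i+1}^{-1}\cdots\tau_{j-1}^{-1}\qquad(i<j).$$
Define $v$ and $c$ by $\psi(v)=t_1$ and $\psi(c)=a_{12}$. Then $\psi(c_{ij})=a_{ij}$.

Let $\Delta_s$ and $\varepsilon_s$ double and delete strand $s$ of a string link. They act on bottom tangles through $\psi$. They are homomorphisms, and
$$\Delta_sa_{is}=a_{is}a_{i,s+1},\qquad \Delta_sa_{sj}=a_{s,j+1}a_{s+1,j+1},\qquad \Delta_st_s=a_{s,s+1}t_st_{s+1}. \tag{3.1}$$

Let $S:\mathsf b\to\mathsf b$ be the crossing $\tau_{\mathsf x,\mathsf x}$, with a curl added so that it preserves the framing numbers of bottom tangles. Up to framing,
$$(\mathrm{id}\otimes\mathsf r)(\tau_{\mathsf b,\mathsf x}\otimes\mathrm{id})(\mathrm{id}_{\mathsf b}\otimes\mathrm{cup})=(\mathsf r\otimes\mathrm{id})(S\otimes\mathrm{cup}),$$
since both sides are $\tau_{\mathsf x,\mathsf x}$. So acting on the right end of a cup is the same as acting through $S$ on its left end.

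Consider three consecutive legs acting on three strands, the first two of which end in a cup. Slide the third leg below the cup, transfer the second leg to the first strand, and straighten the zigzag. This shows that, up to framing,
$$\psi\big((\mu^{(3)}S_2)_pT\big)=\mathrm{cap}_{p+1,p+2}\circ\psi(T)\circ\mathrm{cup}_{p,p+1}. \tag{3.2}$$

We recall the braided category $\mathcal B$ from [H] and [HM, §§1.2, 2]. The set $\mathcal B(m,n)$ consists of isotopy classes of $n$-component bottom tangles in the cube with $m$ handles, so $\mathcal B(0,n)=\mathrm{BT}_n$. The composite $fT$ is the image of $f$ under the embedding that runs the handles along $T$. Equivalently, one cables $T$ and composes with a fixed tangle representing $f$. The braiding acts by $\tau_{\mathsf b,\mathsf b}$. Our operations $\mu,\eta,S^{\pm1},\Delta,\varepsilon$ are all of this kind, so they define morphisms of $\mathcal B$.

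Let $\gamma_m=c_{1,2m}c_{2,2m-1}\cdots c_{m,m+1}$. For $f\in\mathcal B(m,n)$, put
$$\hat f=(\mathrm{id}^{\otimes m}\otimes f)\gamma_m\in\mathrm{BT}_{m+n}.$$
By *poles* we mean $m$ vertical zero-framed strands in the leftmost positions.

**Lemma 3.1.** *The map $f\mapsto\psi(\hat f)$ is a bijection from $\mathcal B(m,n)$ onto the isotopy classes of framed $n$-string links in the complement of $m$ poles. Two string links in this complement, framed or not, are isotopic there if their unions with the poles are isotopic. In particular, $\hat f$ determines $f$.*

*Proof.* The first $m$ strands of $\psi(\gamma_m)$ are poles. The last $m$ are standard nested meridians of them. So the embedding that runs $m$ handles along the last $m$ components identifies the handlebody, up to a collar, with the exterior of the poles. This proves the first assertion.

An ambient isotopy between two unions ends in a diffeomorphism of the cube that fixes the boundary and preserves each pole with its zero framing. We may assume it is the identity near the poles. It then restricts to a diffeomorphism of a handlebody fixing the boundary pointwise. Such a diffeomorphism is isotopic to the identity relative to the boundary, as one sees by cutting along meridian discs. ∎

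**Lemma 3.2.** *These morphisms form a reflection Hopf algebra in $\mathcal B$, and $\widehat{f*g}=\hat f\hat g$.*

*Proof.* The Hopf algebra is the known one [H, HM]. We check its axioms to fix conventions. By Lemma 3.1, identities can be tested on bottom tangles. The algebra and coalgebra axioms, and the bialgebra axioms involving $\eta$ or $\varepsilon$, are then clear. By (3.1), both sides of $\Delta\mu=\Delta\cdot\Delta$ have hat $c_{23}c_{24}c_{13}c_{14}$.

Applying $\Delta^{\otimes m}$ to the last $m$ legs of $\gamma_m$ replaces each clasp by a product of two. Different pairs are nested and so commute. We may therefore put all first copies in front of all second copies. The braid in $\Delta_{[m]}$ also passes first copies in front of second copies. Hence
$$(\mathrm{id}\otimes\Delta_{[m]})\gamma_m=\gamma'\gamma'',$$
where $\gamma'$ and $\gamma''$ are the copies of $\gamma_m$ in blocks $(1,2)$ and $(1,3)$ of $A^m\otimes A^m\otimes A^m$. This gives $\widehat{f*g}=\hat f\hat g$.

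Apply (3.2) to $T=c_{12}c_{13}\in\mathrm{BT}_4$ with $p=2$. The right side is trivial, because a doubled strand ending in a cup can be retracted. So $c\,S_2(c)=1$, all framings being zero. Thus $\hat S=c^{-1}$, which is the antipode axiom.

Axioms (H1) and (H2) are clear. The identities $\Delta v=c\,v_1v_2$ and (H3) are instances of (3.1). The hat of (H4) is the pure braid identity $a_{12}a_{13}=a_{13}a_{23}a_{12}a_{23}^{-1}$. ∎

We obtain braided functors $\mathcal H\to\mathcal B$ and $\mathcal A\to\mathcal B$, both denoted by $R$.

To compare with [BV], rotate their ribbon handles by $\pi$ about the horizontal axis in the page. This reverses composition and preserves $\tau$ and the order of legs. It takes the tangles assigned to $\Delta,\varepsilon,S,\theta_\pm,\omega_\pm$ in [BV, §§3.1, 5.1, 5.2] to our $\mu,\eta,S,v^{\pm1},c^{\pm1}$. For example, $\omega_-$ becomes $(\mathrm{id}\otimes\tau_{\mathsf x,\mathsf x}^2\otimes\mathrm{id})(\mathrm{cup}\otimes\mathrm{cup})$, whose image under $\psi$ is $a_{12}^{-1}$.

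So $R:\mathcal A(0,n)\to\mathrm{BT}_n$ is the surjection of §2.2, followed by $\overline\psi$, followed by a bijection. Theorem A therefore follows from the next statement.

**Theorem A′.** *The map $R:\mathcal A(0,n)\to\mathrm{BT}_n$ is bijective for every $n$.*

## 4. Plats

In §§4–5 we treat two cases together.

- **Case I:** the category is $\mathcal A$, or a braided quotient through which $R$ factors, and $m=0$.
- **Case II:** the category is $\mathcal H$, and $m\ge0$.

Let $G_{m,N}$ be the group of framed pure braids on $N$ strands in the complement of $m$ poles. Number the poles $-m,\dots,-1$ and the other strands $1,\dots,N$. In Case II put
$$x_{pj}=\iota_j(\varepsilon^{\otimes (p-1)}\otimes\mathrm{id}\otimes\varepsilon^{\otimes (m-p)}):A^m\to A^N.$$
Its $*$-inverse is $S_jx_{pj}$.

**Lemma 4.1.** *There is a homomorphism $Z:G_{m,N}\to(\mathrm{Hom}(A^m,A^N),*)$ with*
$$Z(t_j)=v_j,\qquad Z(a_{ij})=c_{ij}\ \ (i>0),\qquad Z(a_{-p,j})=x_{pj}.$$

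*Proof.* The group is generated by the central elements $t_j$ and by the $a_{ij}$ with $j>0$. The other defining relations are the following, for $i<j<k<l$, whenever all their letters are generators:
$$[a_{ij},a_{kl}]=[a_{il},a_{jk}]=1, \tag{P1}$$
$$a_{ij}a_{ik}a_{jk}=a_{ik}a_{jk}a_{ij}=a_{jk}a_{ij}a_{ik}, \tag{P2}$$
$$[a_{ik},\,a_{kl}^{-1}a_{jl}a_{kl}]=1. \tag{P3}$$
Indeed, by Artin's combing, the unframed group is an iterated semidirect product of the free groups $F_l=\langle a_{il}:i<l\rangle$, for $1\le l\le N$. These relations hold, and they express every $a_{rs}^{-1}a_{il}a_{rs}$ with $0<s<l$ as a word in $F_l$.

The relations without poles follow from (N1), (A2), (A4) and (A5). For the others we omit unused inputs and legs.

With one pole, (P1) follows from (N1). Relation (P2) reads $\Delta\cdot c=(\iota_2\cdot c\cdot\iota_1)\Delta=c\cdot\Delta$, and (P3) is (E1).

With two poles, (P1) reads $\iota_1\cdot\iota_2=(\iota_2\cdot\iota_1)\tau^{-1}$. Relation (P3) says that $x_{12}$ commutes with $c*x_{21}*c^{-1}$. This reads $\iota_2\cdot h=(h\cdot\iota_2)\tau^{-1}$, which is (E2).

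All of these hold by (N1), (H4) and Lemma 2.1. ∎

Put $\cap=\mu S_1$ and $\cup=\mu S_2$, as morphisms $A^2\to A$. The next lemma is modelled on [BV, Lemma 4.7].

**Lemma 4.2.** *Let $Q\in G_{m,N-1}$ satisfy $\varepsilon_sQ=1$. Then for every $f:A^m\to A^N$,*
$$\cap_s\big(Z(\Delta_sQ)*f\big)=\cap_sf,\qquad \cup_s\big(f*Z(\Delta_sQ)\big)=\cup_sf .$$

*Proof.* By (A1),
$$\cap\,\mu_{A^2}=\mu^{(3)}\tau_1(\cap\otimes S\otimes\mathrm{id}),\qquad \cup\,\mu_{A^2}=\mu^{(3)}\tau_2(\mathrm{id}\otimes S\otimes\cup). \tag{4.1}$$
So $\cap_s(g*f)$ depends on $g$ only through $\cap_sg$, and $\cup_s(f*g)$ depends on $g$ only through $\cup_sg$.

The braids $Q$ for which the conclusion holds form a subgroup, and $\ker\varepsilon_s$ is generated by the $a_{is}$, the $a_{sj}$ and $t_s$. It therefore suffices to show that $\cap_s$ and $\cup_s$ send $Z(\Delta_sQ)$ to $1$ for these generators. Use (3.1). When no pole is involved, for $a_{is}$ and $a_{sj}$ this is (N2) with $S_1c=S_2c=c^{-1}$. For a pole it is the antipode axiom. For $t_s$ it is $v^2\mu(c^{-1})=1$. ∎

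For $\mathbf k=(k_1,\dots,k_n)$ with $k_i\geq 0$, divide $N=\sum(2k_i+1)$ strands into consecutive blocks of sizes $2k_i+1$. Given $P\in G_{m,N}$, join positions $(1,2),(3,4),\dots$ of each block by cups at the bottom. Join positions $(2,3),(4,5),\dots$ by caps at the top. The result is an unframed $n$-string link $\mathrm{cl}_{\mathbf k}(P)$ in the complement of the poles.

Without poles, this is the short-circuit closure of [MS] and [CDM, §12.4]. The next lemma extends the usual argument for plat closures (see also [Bi], [Br], [BV]).

**Lemma 4.3.** *Every unframed string link in the complement of the poles is such a closure. Two pairs $(\mathbf k,P)$ with isotopic closures are related by the following moves and their inverses.*

- **(M0)** *Change the framing of $P$.*
- **(M1)** *For $\varepsilon_sQ=1$, replace $P$ by $\Delta_s(Q)P$ if $(s,s+1)$ is a cap, or by $P\Delta_s(Q)$ if it is a cup.*
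- **(M2)** *Write $P=UV$, choose a strand $s$, enlarge its block by two, and replace $P$ by $U'V'$. Here $U'$ and $V'$ are $U$ and $V$ with two vertical strands inserted behind the others. If $s$ has odd position in its block, they are inserted just to the right of $s$ in $U$ and just to the left of $s$ in $V$. For even position, exchange left and right.*

*Proof.* Put the link in Morse position. Traversed from its upper end, component $i$ consists of $2k_i+1$ monotone branches. Number all branches consecutively.

For a maximum joining branches $s$ and $s+1$, choose a *guide*. This is a narrow band rising monotonically from the maximum to the top disc, whose edges extend these branches to the standard points $s$ and $s+1$. Choose descending guides for the minima. The guides must avoid each other, the poles and the rest of the link. The extended branches form a pure braid whose closure is the link. Every pair $(\mathbf k,P)$ arises from its own closure in this way, up to (M0).

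*Changing guides.* By general position, we may change one guide at a time. Suppose it belongs to the cap $(s,s+1)$. The old and new braids $P,P'$ agree below the maximum. Above it, they are doubles along strand $s$ of framed paths of configurations that agree once this strand is deleted. So $P'P^{-1}=\Delta_sQ$ up to framing, with $\varepsilon_sQ=1$. This is (M1). Minima are treated in the same way.

*Isotopy.* A generic isotopy passes through Morse links, except at finitely many births and deaths of a maximum and a minimum. Guides can be carried along small perturbations of a Morse link. So only births and deaths need attention.

At a birth, a short piece of branch $s$ is replaced by a planar zigzag with branches $s,s+1,s+2$. Choose the old guides away from it, and add two new ones. Cut both braids at the middle level of the zigzag. Insert there a path to the standard configuration, followed by its inverse. Along this path, let the three points of the zigzag travel as a rigid cluster, arriving in the order $s,s+1,s+2$.

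The two braids now factor as $UV$ and $U''V''$. In $U''$ the strands of the new cap are parallel, and deleting them leaves $U$. In $V''$ the strands of the new cup are parallel, and deleting them leaves $V$. Moves (M0) and (M1) therefore change $U''V''$ into $U'V'$. ∎

Let $C_k=\mu^{(2k+1)}(\mathrm{id}\otimes S\otimes\mathrm{id}\otimes\dots\otimes S\otimes\mathrm{id})$, and let $C_{\mathbf k}=C_{k_1}\otimes\dots\otimes C_{k_n}$. A *plat* is a morphism $C_{\mathbf k}Z(P):A^m\to A^n$.

**Proposition 4.4.** *The functor $R$ maps the set of plats $A^m\to A^n$ bijectively onto $\mathcal B(m,n)$.*

*Proof.* We have $\psi(\widehat{RZ(P)})=P$. Indeed, this holds on generators, and both sides are multiplicative by Lemma 3.2. By (3.2), the string link associated with $C_{\mathbf k}Z(P)$ is therefore $\mathrm{cl}_{\mathbf k}(P)$, with some framing.

Multiplication by $v_i^{\pm1}$ preserves plats and changes the $i$-th framing by $\pm1$. Surjectivity now follows from Lemmas 3.1 and 4.3. For injectivity it suffices to show that the moves change a plat only by powers of the $v_i$, since the framings detect these powers.

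For (M0), this follows from (A2).

For (M1), note that $C_{\mathbf k}$ factors through $\cap_s$ when $(s,s+1)$ is a cap, and through $\cup_s$ when it is a cup. Apply Lemma 4.2.

For (M2), the morphisms $Z(U')$ and $Z(V')$ are $Z(U)$ and $Z(V)$ with units inserted. In odd position, $C_{\mathbf k}$ applies $\mu^{(3)}S_2$ to legs $s,s+1,s+2$ of $Z(U'V')$. By (N2), this gives $Z(UV)$. In even position, these three legs are the leg of $Z(V)$, a unit, and the leg of $Z(U)$, the last having crossed in front of the first. They receive $\mu^{(3)}(S\otimes\mathrm{id}\otimes S)$. Since $\mu(S\otimes S)\tau=S\mu$, this gives $S_sZ(UV)$. In both cases the plat is unchanged. ∎

## 5. Reduction to plats, and proof of Theorem B

Call a morphism *admissible* if applying it at any position to the outputs of a plat always gives a plat. Composites and tensor products of admissible morphisms are admissible.

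**Lemma 5.1.** *The morphisms $\eta$ and $\mu$ are admissible, and plats are closed under $*$. In particular, left and right multiplication by an element that is a plat are admissible.*

*Proof.* For $\eta$, insert a block consisting of one vertical strand behind the others. For $\mu$, insert such a strand between two blocks and merge them.

To multiply two plats, insert trivial blocks so that the blocks of the first plat take the odd places and those of the second take the even places. Multiply the two braids and apply $\mu^{\otimes n}$ to the resulting plat. By (N2), this is the required product. ∎

**Lemma 5.2.** *Every clasp $c^{[k]}$ is a plat. In Case II, $S^{\pm2}$ are admissible.*

*Proof.* The clasps $c$, $c^{[1]}=c^{-1}$ and $c^{[2]}=C_{(0,1)}Z(a_{13}^{-1})$ are plats. For an element $d$ of $A^2$, put
$$W(d)=\cup(d\cdot\iota_1)=\mu^{(3)}\big((S_2d)_{13}\cdot\iota_2\big):A\to A .$$
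By (4.1), $W(d)W(d')=W(dd')$, and $W(1)=\mathrm{id}$. So $W:=W(c\,v_1v_2)$ is invertible. Both $W$ and $W^{-1}$ are admissible by Lemma 5.1, because $S_2c=c^{[1]}$ and $S_2c^{-1}=c^{[2]}$.

On three strands, (P2) and (3.1) give
$$a_{13}^{-1}\,\Delta_2(a_{12}t_2)=a_{23}t_2t_3\,a_{12}.$$
Apply $\cup_2Z$ and Lemma 4.2 to get $c^{[2]}=W_2c$. Applying $S_1^k$ gives $c^{[k+2]}=W_2c^{[k]}$ for all $k\in\mathbb Z$. So all clasps are plats.

In Case II, regard the first strand as a pole. The same computation gives $S^2=W$. ∎

**Lemma 5.3.** *Assume* (E1). *Let $p<q$ and $w=\tau_{p+1}\cdots\tau_{q-1}$. Then $w^{-1}X_pw$ is admissible for each $X\in\{\lambda^{\pm1},\rho^{\pm1},\kappa^{\pm1},\nu^{\pm1}\}$.*

*Proof.* For a clasp $d$, define morphisms $A^t\to A^{t+2}$ by
$$B(d,t)=\tau_{t+1}^{-1}\cdots\tau_2^{-1}(d\otimes\mathrm{id})\qquad(t\ge0),$$
$$F(d,t)=\tau_{t+1}^{-1}\cdots\tau_3^{-1}\tau_2(d\otimes\mathrm{id})\qquad(t\ge1).$$
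Both insert a clasp spanning $t$ legs. In $B$ it passes behind all of them. In $F$ it passes in front of the first and behind the others.

We have $B(d,t)=(\eta\otimes\mathrm{id}\otimes\eta)\cdot d_{1,t+2}$, which is admissible by Lemmas 5.1 and 5.2. Taking $t=0$ shows that $\kappa^{\pm1}$ are admissible. Hence so is $L^{-1}=\kappa^{-1}\lambda^{-1}$.

By (2.1) and (E1), $L_1\tau_2(c\otimes\mathrm{id})=\iota_2\cdot\tilde c$. Apply a power of $S$ to the last leg, and move that leg behind $t-1$ further legs. This gives
$$F(d,t)=L_1^{-1}\big((\eta\otimes\mathrm{id}\otimes\eta)\cdot c_{12}d_{1,t+2}c_{12}^{-1}\big).$$
So $F(d,t)$ is admissible too.

The braid $w$ brings leg $q$ next to leg $p$, behind the intermediate legs. By naturality, $w^{-1}X_pw$ is one insertion followed by two multiplications:

| $X$ | insertion | legs spanned |
|---|---|---|
| $\kappa(d)$ | $B(d,q-p-1)$ | $p+1,\dots,q-1$ |
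| $\rho(d)$ | $B(d,q-p)$ | $p+1,\dots,q$ |
| $\lambda(d)$ | $F(d,q-p)$ | $p,\dots,q-1$ |
| $\tau\kappa(d)\tau^{-1}$ | $F(\tau d,q-p+1)$ | $p,\dots,q$ |

All eight operators occur in this table. ∎

**Proposition 5.4.** *If* (E2) *holds, every morphism of the form* (2.4) *is a plat.*

*Proof.* Relation (E1) holds too. By (2.3) and Lemma 5.3, the braids $w^{-1}\tau_p^{\pm2}w$ are admissible. They generate the pure braid group, so all pure braids are admissible.

By Lemma 5.1 it suffices to treat $\beta(Y\otimes D)$. By Lemma 5.2 we may assume that all exponents $e_s$ in $Y$ are $0$ or $1$. We may also replace $\beta$ by any braid with the same permutation $\pi$.

Form the $*$-product of the following plats, in the order of the legs of $Y\otimes D$.

- For leg $s$ of $Y$, coming from input $p$, take $x_{p,\pi(s)}$ if $e_s=0$, and its inverse if $e_s=1$.
- For a clasp $c^{[k]}$ on legs $s,s+1$, take $(\iota_{\pi(s)}\cdot\iota_{\pi(s+1)})c^{[k]}$. This is $c^{[k]}$ or $c^{[k-2]}$ with units inserted.

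The product is a plat, and it equals $(\iota_{\pi(1)}\cdots\iota_{\pi(N)})(Y\otimes D)$. By (N1), the dot product $\iota_{\pi(1)}\cdots\iota_{\pi(N)}$ is a braid with permutation $\pi$. ∎

**Proof of Theorem B.** Relation (E2) holds in $\mathcal H$ by Lemma 2.1. By Lemma 2.2 and Proposition 5.4, every morphism of $\mathcal H$ is a plat. Apply Proposition 4.4. ∎

## 6. Proof of Theorem A

For parallel morphisms $f,g$ of $\mathcal A$, write $f\approx g$ if
$$(\mathrm{id}^{\otimes a}\otimes f\otimes\mathrm{id}^{\otimes b})z=(\mathrm{id}^{\otimes a}\otimes g\otimes\mathrm{id}^{\otimes b})z$$
for all $a,b$ and all elements $z$. This relation is compatible with composition and tensor products. On elements it is equality. So the quotient $\bar{\mathcal A}$ is braided, and $\bar{\mathcal A}(0,n)=\mathcal A(0,n)$.

Taking $z=\gamma_m$ and using Lemma 3.1 shows that $R$ factors through $\bar{\mathcal A}$. Thus Case I applies to $\bar{\mathcal A}$. By Lemma 2.2 and Propositions 4.4 and 5.4, Theorem A′ follows once we prove that **(E2) holds in $\bar{\mathcal A}$.**

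### Step 1. Relation (E1) holds in $\bar{\mathcal A}$

Consider the algebra morphisms $F=\tilde c\cdot\iota_2\cdot\tilde c^{-1}$ and $G=\iota_2$ from $A$ to $A^3$. They agree on $v^{\pm1}$.

Axiom (A5) says that $(\mathrm{id}\otimes F)c=(\mathrm{id}\otimes G)c$. It also says that $c_{24}$ commutes with $c_{23}^{-1}c_{13}c_{23}$, that is, $(F\otimes\mathrm{id})c=(G\otimes\mathrm{id})c$. Applying $S^k$ to the other leg shows that $F$ and $G$ agree on either leg of any clasp.

Now apply $F$ to a leg of an element in the form (2.4). Move it through the products and the braid to the legs of $D$. There each copy of $F$ can be replaced in turn by $G$. So $F\approx G$.

From now on we work in $\bar{\mathcal A}$, and put $K=\sigma^{-1}\tilde\sigma$.

### Step 2. The action of $K$ on a single clasp

For all $k$,
$$K_1(\mathrm{id}\otimes c^{[k]})=\mathrm{id}\otimes c^{[k]},\qquad Kc^{[k]}=c^{[k]}. \tag{6.1}$$
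The first identity follows from (2.1) and (E1) by applying $S_3^k$. For the second, (2.2) gives
$$\tilde\sigma c^{[k]}=\lambda\kappa\,c^{[k+2]},\qquad \sigma c^{[k]}=\rho^{-1}\nu^{-1}c^{[k-2]}.$$
Both are plats, by Lemmas 5.2 and 5.3. They have the same image in $\mathcal B$, where (E2) holds. So they are equal by Proposition 4.4.

### Step 3. The operator $K_1\tau_2^{-1}K_1\tau_2$ commutes with $\tau_2$

Define $g,g':A\to A^3$ by
$$g=c_{13}\cdot\iota_1\cdot c_{13}^{-1},\qquad g'=c_{23}\cdot\iota_2\cdot c_{23}^{-1}.$$
By (E1), $g'$ commutes with $c_{13}$. By (N1), $g'\cdot\iota_1=(\iota_1\cdot g')\tau$. Hence $g'\cdot g=(g\cdot g')\tau$. Directly from the definitions,
$$g\cdot g'=\mu_3\tau_2(h\otimes h),\qquad g'\cdot g=\mu_3\tau_1\tau_2(h\otimes h).$$
Therefore
$$(g\cdot g')\tau=g'\cdot g=\tau_1(g\cdot g'). \tag{6.2}$$

We have $\sigma_2=\iota_1\cdot\iota_3\cdot g'$ and $\tilde\sigma_2=(g'\cdot\iota_1\cdot\iota_3)\tau_1^{-1}\tau_2^{-1}$. The algebra morphism $\iota_1\cdot\iota_3$ takes $L$ to $g\cdot\iota_3$ and $\sigma$ to $\iota_3\cdot g$. With naturality and (6.2), this gives
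$$\sigma_2L_1=g\cdot\iota_3\cdot g',\qquad \tilde\sigma_2L_1=(g\cdot g'\cdot\iota_3)\tau_2^{-1}, \tag{6.3}$$
$$\sigma_2\sigma_1=\iota_3\cdot g\cdot g',\qquad \tilde\sigma_2\tilde\sigma_1=(g\cdot g'\cdot\iota_3)\tau_2^{-1}\tau_1^{-1}. \tag{6.4}$$

Put $M=g\cdot\iota_2\cdot\iota_3$. Then (6.3) says that $\sigma_2L_1=M\sigma_2$ and $\tilde\sigma_2L_1=M\tilde\sigma_2$. So $K_2$ commutes with $L_1$. Consequently
$$(\sigma_2\sigma_1)^{-1}\tilde\sigma_2\tilde\sigma_1=\sigma_1^{-1}K_2L_1\tau_1^{-1}=K_1\tau_1K_2\tau_1^{-1}=K_1\tau_2^{-1}K_1\tau_2 .$$
Finally, use (6.2) and the braid identity $\tau_2^{-1}\tau_1^{-1}\tau_2=\tau_1\tau_2^{-1}\tau_1^{-1}$. They show that both operators $X$ in (6.4) satisfy $X\tau_2=\tau_1X$. The claim follows.

### Step 4. Braids that leave the first leg straight

Fix an even $N\ge2$. Let $\mathcal S$ be the set of standard elements of $A^N$, and let $B'=\langle\tau_2,\dots,\tau_{N-1}\rangle\subset B_N$. We claim that
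$$K_1\beta D=\beta D\qquad\text{for all }\beta\in B',\ D\in\mathcal S. \tag{6.5}$$

We use an elementary observation, which underlies the Hurwitz action of braid groups.

**(†)** If $y=t^{-1}xt$ and $t$ commutes with $xy$, then $t$ normalizes $\langle x,y\rangle$.

Indeed, conjugation carries $\langle x,xy\rangle$ onto $\langle y,xy\rangle$, and both equal $\langle x,y\rangle$.

For $2\le j\le N$, put $w_j=\tau_2\cdots\tau_{j-1}$ and $K^{(j)}=w_j^{-1}K_1w_j$. Fix $2\le i<N$. Then $K^{(i+1)}=\tau_i^{-1}K^{(i)}\tau_i$. Also $\tau_i$ commutes with $K^{(j)}$ for $j\ne i,i+1$. For $j<i$ they act on disjoint legs, and for $j>i+1$ we have $w_j\tau_i=\tau_{i+1}w_j$.

The braid $u=(\tau_3\cdots\tau_i)w_i$ moves legs $i,i+1$ together to positions $2,3$. It satisfies $u^{-1}K_1u=K^{(i)}$ and $u^{-1}\tau_2u=\tau_i$. By Step 3, $\tau_i$ commutes with $K^{(i)}K^{(i+1)}$. By (†), $B'$ normalizes the group
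$$\mathcal K=\langle K^{(2)},\dots,K^{(N)}\rangle\subset\mathrm{Aut}(A^N).$$

Next, $\mathcal K$ fixes every $D\in\mathcal S$. For $K^{(2)}$ this is the second identity in (6.1). For odd $i\ge3$, naturality gives $uD=(\mathrm{id}\otimes c^{[k]}\otimes\mathrm{id}^{\otimes (N-3)})D'$, with $D'$ standard. So $K^{(i)}D=D$ by the first identity in (6.1). For such $i$, the braid $\tau_i$ preserves $\mathcal S$, so $K^{(i+1)}$ fixes $\mathcal S$ pointwise as well.

Since $\beta^{-1}K_1\beta\in\mathcal K$ for $\beta\in B'$, this proves (6.5).

### Step 5. The first leg can always be straightened

We claim that $B_N\mathcal S=B'\mathcal S$. Let $\Gamma\subset B_N$ be the subgroup of braids that map $\mathcal S$ onto itself. It contains the $\tau_i$ with $i$ odd, and the braids that exchange two adjacent clasps. So it permutes the legs transitively. Put
$$U_j=\tau_{j-1}\cdots\tau_1^2\cdots\tau_{j-1},\qquad V_j=\tau_j\cdots\tau_{N-1}^2\cdots\tau_j,\qquad T_j=U_jV_j,$$
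with $U_1=V_N=1$. By naturality, a leg passes freely around a whole clasp. So $T_j$ acts on $\mathcal S$ as the full twist on the clasp containing leg $j$. Hence $\mathcal T=\langle T_1,\dots,T_N\rangle$ is contained in $\Gamma$.

The subgroup $\mathcal T$ is normal in $B_N$. First, $\tau_i$ commutes with $T_j$ for $j\ne i,i+1$. Second, $U_{i+1}=\tau_iU_i\tau_i$ and $V_i=\tau_iV_{i+1}\tau_i$ give $T_i=\tau_i^{-1}T_{i+1}\tau_i$. Third,
$$T_{i+1}T_i=(U_{i+1}U_i)(V_{i+1}V_i).$$
The first bracket is the full twist on strands $1,\dots,i+1$ divided by that on $1,\dots,i-1$. The second is the full twist on $i,\dots,N$ divided by that on $i+2,\dots,N$. Both commute with $\tau_i$, so (†) applies.

Thus $B'\mathcal T$ is a subgroup. Since $U_j=a_{1j}a_{2j}\cdots a_{j-1,j}$, we have $T_j\in a_{1j}B'$ for $j\ge2$. So $B'\mathcal T$ contains every $a_{1j}$, and hence every braid whose permutation fixes $1$. Transitivity of $\Gamma$ now gives $B_N=B'\mathcal T\Gamma=B'\Gamma$, which proves the claim.

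### Step 6. Conclusion

By Steps 4 and 5, $K_1$ fixes $\beta D$ for every braid $\beta$ and every standard $D$. So does each $K_p$, since it is conjugate to $K_1$ by a braid. Equivalently,
$$h\cdot\iota_2=(\iota_2\cdot h)\tau \tag{6.6}$$
holds on any two adjacent legs of any element $\beta D$.

Now apply $L=h\cdot\iota_2$ to two adjacent legs of an element in the form (2.4). The central factors $v^{\pm1}$ can be set aside. Since $h$ and $\iota_2$ are algebra morphisms,
$$L(\mu^{(r)}\otimes\mu^{(s)})=\underbrace{h\cdot\ldots\cdot h}_{r}\cdot\underbrace{\iota_2\cdot\ldots\cdot\iota_2}_{s}.$$
Move each $\iota_2$ past each $h$, one step at a time. Each step applies (6.6) to two adjacent legs of some element $\beta'D$, so it is valid. The result is
$$\sigma(\mu^{(s)}\otimes\mu^{(r)})\tau_{A^r,A^s}=\sigma\tau(\mu^{(r)}\otimes\mu^{(s)}).$$
Elements that are equal in $\bar{\mathcal A}$ are equal in $\mathcal A$, so $L\approx\sigma\tau$. This is (E2) in $\bar{\mathcal A}$.

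Theorem A′ follows, so $\overline\psi$ is an isomorphism. Its inverse is its right inverse $\Psi$. This proves Theorem A. ∎

## 7. Sharpness

**Theorem A does not extend to diagrams with both inputs and outputs.** Take a Hopf algebra with invertible antipode and $\tau^2\ne\mathrm{id}$, such as the braided line $\mathbb C[x]$ with $\tau(x\otimes x)=2\,x\otimes x$. Put $v=1$ and $c=1$. All relations of [BV], with arrows reversed, are satisfied. But (E2) reads $\tau=\tau^{-1}$ and fails. So these relations do not imply (E2), although (E2) holds in $\mathcal B$.

**The relations (H1)–(H4) are independent.** Each of the following complex Hopf algebras violates exactly the indicated relation.

- (H1): the group algebra of the symmetric group $\mathfrak S_3$, with $v$ a transposition.
- (H2): the group algebra of $\mathbb Z$, with $v$ a generator.
- (H3): functions on $\mathbb Z/2$, with $v(0)=1$ and $v(1)=2$.
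- (H4): functions on $\mathfrak S_3$, with $v=1$.
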